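\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bi}{{\boldsymbol{i}}}
\newcommand{\bj}{{\boldsymbol{j}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Skew hook complexes and cuspidal modules]{Skew hook complexes and cuspidal modules for Khovanov-Lauda-Rouquier algebras of arbitrary affine type}
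\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Muth and of Abbasian, Difulvio, Muth, Pasternak, Sholtes and Sinclair, the real cuspidal modules for Khovanov-Lauda-Rouquier algebras of affine type A are skew hook Specht modules. We extend this to every affine type and every convex preorder, by showing that each real cuspidal module is the only homology of a complex governed by skew hook tableaux. This gives a closed formula for its graded character. In types ${\tt C}^{(1)}_\ell$, ${\tt A}^{(2)}_{2\ell}$ and ${\tt D}^{(2)}_{\ell+1}$ the cuspidal module is again the Specht module of a single skew hook. We show that a single skew hook does not suffice when the Dynkin diagram contains ${\tt D}_4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A {\it skew hook}, or ribbon, is a connected skew diagram with at most one node on each diagonal. Its standard tableaux are the permutations with a prescribed descent set. Accordingly, the Specht module of a skew hook over the symmetric group is an alternating sum of permutation modules, obtained by merging adjacent rows in all possible ways \cite{sol}.

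Kleshchev, Mathas and Ram \cite{kmr} described graded Specht modules by generators and relations over the Khovanov-Lauda-Rouquier (KLR) algebra $R_\alpha$ of type ${\tt A}^{(1)}_\ell$, and Muth \cite{muth} extended their description to skew diagrams. His application was to {\it cuspidal systems} \cite{cusp,mcn,TW}. Here a convex preorder on the positive roots attaches to each real positive root $\beta$ a simple $R_\beta$-module $L_\beta$. These modules categorify the dual root vectors of a PBW basis, and together with their imaginary counterparts they are used to classify all simple modules. Muth proved that for a {\it balanced} preorder $L_\beta$ is, up to shift, the Specht module of a skew hook. This was extended to all convex preorders in \cite{adm}, and the simple imaginary semicuspidal modules were realized as heads of skew Specht modules in \cite{mnss}.

All of these results concern type ${\tt A}^{(1)}_\ell$. In other types $L_\beta$ can be approached recursively through minimal pairs \cite{cusp}, and it is known to categorify a quantum minor of a highest weight module \cite{kkop}. Explicit characters are known in finite classical types for certain lexicographic orders \cite{lec,lyndon}. Specht modules for multipartitions in type {\tt C} are studied in \cite{aps,em}.

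In this paper we treat all affine types, twisted or not, over any field and for any convex preorder. Given $\beta$, the preorder may be replaced by a linear form $\theta$ on the root lattice with $\theta(\beta)=0$. We use $\theta$ to fold each word $\bi=i_1\cdots i_d$ into a skew hook $\zeta_\theta(\bi)$: the $(r+1)$st node lies above the $r$th if $\theta(\alpha_{i_1}+\cdots+\alpha_{i_r})>0$, and to its right otherwise. We lift this operation to modules, obtaining for each $R_\beta$-module $M$ a {\it skew hook complex} $K^\theta(M)$. We then construct a simple {\it row module} $M_\beta$, independent of the preorder, whose character is a matrix coefficient of a level zero representation. Our main result, Theorem \ref{main}, is that $K^\theta(M_\beta)$ has exactly one nonzero homology module, and that this module is $L_\beta$ up to shift. In particular, for some $m\in\ZZ$,
\begin{align}\label{formula}
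\ch_q L_\beta=\pm q^m\sum_{\bi}(-1)^{\textup{rows}(\zeta_\theta(\bi))}\,(\dim_q 1_\bi M_\beta)\,\ch_q\zeta_\theta(\bi),
\end{align}
where $\ch_q\zeta$ is the generating function of the standard tableaux of $\zeta$.

In types ${\tt A}^{(1)}_\ell$, ${\tt C}^{(1)}_\ell$, ${\tt A}^{(2)}_{2\ell}$ and ${\tt D}^{(2)}_{\ell+1}$ the row module has only one word. Then $L_\beta$ is the Specht module of one explicit skew hook, and it has a resolution by permutation modules (Theorem \ref{mainlinear}). The first of these four cases recovers the identifications of \cite{muth,adm}. When the Dynkin diagram contains ${\tt D}_4$, a single skew hook is not enough (Example \ref{D4}). On the way we prove a result valid in every symmetrizable type: the skew hook complex turns the cuspidal module for any one convex preorder into the cuspidal module for any other (Theorem \ref{change}). We consider only real roots, and do not extend the imaginary results of \cite{mnss}.

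Several ideas are borrowed. The complex is modelled on Solomon's decomposition \cite{sol} and on the duality complexes of Kato \cite{kato} and Aubert \cite{aub}; see \cite{al} for ribbon complexes over the $0$-Hecke algebra. The chains that index its terms are those in Reineke's solution of the Harder--Narasimhan recursion \cite{rei}. Modules attached to walks in the crystal of a vector representation, like those in \S\ref{linsec}, appear in work of Kvinge and Vazirani \cite{kv}. Lemma \ref{convex} is a character polytope argument of the kind used in \cite{TW}, and the reduction to a rank two affine face in \S\ref{gensec} is suggested by \cite{TW,MT}.

Sections \ref{prelimsec} and \ref{klrsec} fix notation for skew hooks and KLR algebras. In Section \ref{complexsec} we define the skew hook complex and bound its homology by tableaux. Section \ref{cuspsec} recalls cuspidal modules and compares different preorders. Row modules and skew hook Specht modules are constructed in Section \ref{rowsec}, and the main theorems are proved in Section \ref{mainsec}.

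\section{Preliminaries}\label{prelimsec}

\subsection{Lie theoretic notation}\label{lie}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix and $\fg$ the complex Kac--Moody algebra, with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$, positive roots $\Phi_+$ and Weyl group $W$. Write $Q$ for the root lattice, $Q_+$ for its positive cone and $\hgt$ for the height. We take an invariant form with $(\alpha_i,\alpha_i)\in2\ZZ_{>0}$, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $\cA=\ZZ[q,q^{-1}]$. The type is arbitrary until Section \ref{rowsec}.

Let $U_\cA$ be Lusztig's $\cA$-form of the positive part of $U_q(\fg)$, generated by the divided powers of the $E_i$. At $q=1$ it specializes to the enveloping algebra $U$ of $\bigoplus_{\gamma\in\Phi_+}\fg_\gamma$. Let $U_\ZZ\subset U$ be the image of $U_\cA$. For each real $\beta\in\Phi_+$ fix $w\in W$ and $j\in I$ with $\beta=w\alpha_j$. Then the root vector $E_\beta=T_w(E_j)$ lies in $U_\cA$ \cite[Chapter 41]{lus}. Its specialization $e_\beta\in U_\ZZ$ spans $\fg_\beta$. It equals $\pm\textup{Ad}(\tilde w)e_j$, where $\tilde w$ is a lift of $w$ to a product of operators $\exp(e_i)\exp(-f_i)\exp(e_i)$.

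\subsection{Words}
Let $\alpha\in Q_+$ have height $d$, and let $\langle I\rangle_\alpha$ be the set of words $\bi=i_1\cdots i_d$ of {\it content} $\alpha_{i_1}+\cdots+\alpha_{i_d}=\alpha$. The {\it prefixes} of $\bi$ are the elements
\[
\nu_r(\bi):=\alpha_{i_1}+\cdots+\alpha_{i_r}\in Q_+\qquad(0\le r\le d).
\]
The group $\fS_d$ acts on words by $(u\bi)_{u(r)}=i_r$. Put $\Des(u)=\{r\mid u(r)>u(r+1)\}$.

\subsection{Skew hooks and tableaux}
Let $\theta:Q\to\RR$ be linear with $\theta(\alpha)=0$. For $\bi\in\langle I\rangle_\alpha$ set
\[
S_\theta(\bi):=\{r\mid\theta(\nu_r(\bi))>0\}\subseteq\{1,\ldots,d-1\}.
\]
Let $\zeta_\theta(\bi)$ be the skew hook with nodes $1,\ldots,d$ from southwest to northeast, in which node $r$ has {\it residue} $i_r$, and node $r+1$ is directly above node $r$ if $r\in S_\theta(\bi)$ and directly to its right otherwise. It has $|S_\theta(\bi)|+1$ rows. We identify $u\in\fS_d$ with the tableau having entry $u(r)$ in node $r$. The residue sequence of this tableau is $u\bi$, and the set of standard tableaux is
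\[
\St_\theta(\bi):=\{u\in\fS_d\mid\Des(u)=S_\theta(\bi)\}.
\]
Define
\[
\deg_\bi u:=-\sum_{r<s,\ u(r)>u(s)}(\alpha_{i_r},\alpha_{i_s}),\qquad
\ch_q\zeta_\theta(\bi):=\sum_{u\in\St_\theta(\bi)}q^{\deg_\bi u}\,u\bi .
\]

\begin{lem}\label{intervals}
Let $u\in\St_\theta(\bi)$ and $0\le t\le d$. Decompose $\{r\mid u(r)\le t\}$ into maximal intervals $\{p_k+1,\ldots,p'_k\}$. Then $p_k\in S_\theta(\bi)\cup\{0\}$, $p'_k\notin S_\theta(\bi)$, and
\[
\nu_t(u\bi)=\sum_k\big(\nu_{p'_k}(\bi)-\nu_{p_k}(\bi)\big).
\]
In particular $\theta(\nu_t(u\bi))\le0$.
\end{lem}
\begin{proof}
If $p_k>0$ then $u(p_k)>t\ge u(p_k+1)$, and if $p'_k<d$ then $u(p'_k)\le t<u(p'_k+1)$. The remaining statements follow from the definitions.
\end{proof}

\section{KLR algebras}\label{klrsec}

\subsection{Definition}
Let $F$ be a field. Fix polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)$ over $F$ with $Q_{ii}=0$. For $i\ne j$ we require that $x^{-a_{ij}}$ has nonzero coefficient in $Q_{ij}$, and that $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$ when $x,y$ have degrees $(\alpha_i,\alpha_i),(\alpha_j,\alpha_j)$. The {\it KLR algebra} $R_\alpha$ \cite{kl,rouq} is generated by orthogonal idempotents $1_\bi$ $(\bi\in\langle I\rangle_\alpha)$ with sum $1$, elements $y_1,\ldots,y_d$ commuting with each other and with the $1_\bi$, and elements $\psi_1,\ldots,\psi_{d-1}$, with relations
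\begin{gather*}
\psi_r1_\bi=1_{s_r\bi}\psi_r,\qquad \psi_r\psi_t=\psi_t\psi_r\ \ (|r-t|>1),\qquad \psi_r^21_\bi=Q_{i_ri_{r+1}}(y_r,y_{r+1})1_\bi,\\
(y_t\psi_r-\psi_ry_{s_r(t)})1_\bi=\delta_{i_r,i_{r+1}}(\delta_{t,r+1}-\delta_{t,r})1_\bi,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}1_\bi.
\end{gather*}
It is graded by $\deg y_r1_\bi=(\alpha_{i_r},\alpha_{i_r})$ and $\deg\psi_r1_\bi=-(\alpha_{i_r},\alpha_{i_{r+1}})$, and it has an anti-involution $*$ fixing the generators.

Choose a reduced expression for each $u\in\fS_d$, and let $\psi_u$ be the corresponding product, so that $\deg\psi_u1_\bi=\deg_\bi u$. The elements $\psi_uy_1^{m_1}\cdots y_d^{m_d}1_\bi$ form a basis of $R_\alpha$. A change of reduced expression alters $\psi_u$ by a combination of basis elements indexed by shorter permutations.

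\subsection{Representation theory of $R_\alpha$}
All modules are graded, and $\approx$ denotes isomorphism up to grading shift. We call $\bi$ a {\it word of} $M$ if $1_\bi M\neq0$, and the prefixes of these words the {\it prefixes of} $M$. For finite dimensional $M$ put $\ch_qM=\sum_\bi(\dim_q1_\bi M)\bi$. The anti-involution gives a duality $\circledast$. Every simple module is absolutely simple and has a unique self-dual shift.

We use the categorification theorem \cite{kl,rouq} in the following form. The rule $E_{i_1}\cdots E_{i_d}\mapsto\dim_q1_\bi M$ makes $\ch_qM$ an element of $\Hom_\cA((U_\cA)_\alpha,\cA)$, and the characters of the self-dual simple modules form an $\cA$-basis of this module. At $q=1$ we get a linear form $\langle-,M\rangle$ on $U_\alpha$, with integer values on $U_\ZZ$. The forms given by the self-dual simple modules are a basis of $U_\alpha^*$.

\subsection{Induction and restriction}
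For $\nu,\alpha-\nu\in Q_+$, let $1_\nu$ be the sum of the $1_\bi$ such that $\nu$ is a prefix of $\bi$. It is the identity of the subalgebra $R_{\nu,\alpha-\nu}=R_\nu\otimes R_{\alpha-\nu}$, and $R_\alpha1_\nu$ is free as a right module over this subalgebra. So we have exact adjoint functors
\[
\Ind_\nu X=R_\alpha1_\nu\otimes_{R_{\nu,\alpha-\nu}}X,\qquad\Res_\nu M=1_\nu M,
\]
and similarly for more factors. Write $M\circ N=\Ind_\nu(M\boxtimes N)$. By the basis theorem, the ungraded character of $M\circ N$ is the shuffle product of those of $M$ and $N$. The shuffle product is dual to the coproduct of $U$, and $e_\beta$ is primitive. Hence for a real root $\beta$ and a finite dimensional $R_{\nu,\beta-\nu}$-module $X$,
\begin{align}\label{primitive}
\langle e_\beta,\Ind_\nu X\rangle=0\qquad(\nu\neq0,\beta).
\end{align}
Duality exchanges induction and coinduction. Up to shift, coinduction is induction with the tensor factors in reverse order; see \cite[Theorem 2.2]{lv} and \cite[\S2]{MT}.

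\begin{lem}\label{convex}
Let $\Omega\subseteq\RR\otimes Q$ be convex. Let $\chi=\sum_Lc_L\ch_qL$, summed over a set of distinct self-dual simple $R_\alpha$-modules, with $0\ne c_L\in\cA$. If all prefixes of all words occurring in $\chi$ lie in $\Omega$, then so do all prefixes of each $L$.
\end{lem}
\begin{proof}
It suffices to show that each vertex $\nu$ of the convex hull of the prefixes of all the $L$ is a prefix of a word in $\chi$. Suppose $\Res_\nu L\ne0$, and take a simple submodule $L'\boxtimes L''$ of it. If $\nu-\sigma$ is a prefix of $L'$ and $\sigma$ is a prefix of $L''$, then $\nu\pm\sigma$ are prefixes of $L$, so $\sigma=0$. Thus the shuffle formula gives $\Res_\nu(L'\circ L'')=L'\boxtimes L''$. This simple module generates $L'\circ L''$, so $\Res_\nu$ kills every proper submodule, and $L'\circ L''$ has a unique simple quotient. By adjunction that quotient is $L$. Therefore $\Res_\nu L$ is simple and determines $L$. The nonzero $\Res_\nu L$ then have linearly independent characters, and cannot cancel in $\chi$.
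\end{proof}

\section{Skew hook complexes}\label{complexsec}
\noindent In this section $\alpha\in Q_+$ has height $d$, $R=R_\alpha$, and $\theta,\theta'$ are linear forms vanishing on $\alpha$. We call an $R$-module {\it $\theta$-semicuspidal} if $\theta\le0$ on all its prefixes.

\subsection{The complex $K^\theta(M)$}
For $A\subseteq\{1,\ldots,d-1\}$ let $R_A$ be the subalgebra generated by all $1_\bi$, all $y_r$, and the $\psi_r$ with $r\notin A$. Then $R$ is a free right $R_A$-module with basis $\{\psi_u\mid\Des(u)\subseteq A\}$. The idempotent
\[
\epsilon_A:=\sum_{\bi\,:\,A\subseteq S_\theta(\bi)}1_\bi
\]
is central in $R_A$, since $\nu_r(s_t\bi)=\nu_r(\bi)$ for $t\ne r$.

\begin{definition}
Let $M$ be an $R$-module, possibly infinite dimensional. Put
\[
K^\theta_A(M):=R\otimes_{R_A}\epsilon_AM,\qquad K^\theta_k(M):=\bigoplus_{|A|=k}K^\theta_A(M).
\]
For $r\in A$ there is a homomorphism $\partial_r:K^\theta_A(M)\to K^\theta_{A\setminus\{r\}}(M)$ given by $x\otimes m\mapsto x\otimes m$. The {\it skew hook complex} $K^\theta(M)$ has terms $K^\theta_k(M)$, and its differential on the summand $A=\{r_1<\cdots<r_k\}$ is $\sum_t(-1)^{t-1}\partial_{r_t}$. We write $H^\theta_k(M)$ for its homology.
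\end{definition}

Note that $K^\theta_0(M)=M$, and that each $K^\theta_k$ is an exact functor. If $A\ne\varnothing$, choose $r\in A$ and decompose $\epsilon_AM$ according to the prefix of height $r$. By transitivity of induction,
\begin{align}\label{induced}
K^\theta_A(M)\cong\bigoplus_\nu\Ind_\nu X_\nu
\end{align}
for certain modules $X_\nu$, where $\nu$ runs over prefixes of $M$ with $\theta(\nu)>0$.

\subsection{Homology and standard tableaux}
For a word $\bj$ and $k\ge0$, define the graded vector space
\[
T_k(\bj):=\bigoplus_{(\bi,u)}q^{\deg_\bi u}\,1_\bi M,
\]
summed over the pairs with $|S_\theta(\bi)|=k$, $u\in\St_\theta(\bi)$ and $u\bi=\bj$.

\begin{prop}\label{tableaux}
Let $M$ be an $R$-module.
\begin{enumerate}
\item[\textup{(i)}] If $T_k(\bj)=0$, then $1_\bj H^\theta_k(M)=0$. If $T_l(\bj)=0$ for all $l\ne k$, then $1_\bj H^\theta_k(M)\cong T_k(\bj)$.
\item[\textup{(ii)}] Every $H^\theta_k(M)$ is $\theta$-semicuspidal.
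\item[\textup{(iii)}] If $M$ is finite dimensional, then
\[
\sum_k(-1)^k\ch_qH^\theta_k(M)=\sum_\bi(-1)^{|S_\theta(\bi)|}(\dim_q1_\bi M)\ch_q\zeta_\theta(\bi).
\]
\end{enumerate}
\end{prop}
\begin{proof}
As a vector space, $K^\theta_A(M)$ is the direct sum of the spaces $\psi_u\otimes1_\bi M$ with $\Des(u)\subseteq A\subseteq S_\theta(\bi)$. Such a summand has word $u\bi$. Let $F_n$ be the sum of the summands with $\ell(u)\le n$.

Suppose $\Des(u)\not\subseteq A$. Write $u=u'u''$, where $\Des(u')\subseteq A$, the element $u''\neq1$ lies in $\langle s_r\mid r\notin A\rangle$, and lengths add. Then $\psi_u$ equals $\psi_{u'}\psi_{u''}$ modulo shorter terms, and $\psi_{u''}\in R_A$. By induction on $\ell(u)$, we get $\psi_u\otimes\epsilon_AM\subseteq F_{\ell(u)-1}$ in $K^\theta_A(M)$.

Hence the $F_n$ form a finite filtration of $K^\theta(M)$ by complexes of graded vector spaces, compatible with the word spaces. On the associated graded complex, $\partial_r$ is the identity on $\psi_u\otimes1_\bi M$ if $r\notin\Des(u)$, and is zero otherwise. So this complex is the direct sum, over all $(\bi,u)$, of $\psi_u\otimes1_\bi M$ tensored with the Koszul complex on the sets $A$ satisfying $\Des(u)\subseteq A\subseteq S_\theta(\bi)$. That Koszul complex is exact unless $\Des(u)=S_\theta(\bi)$, in which case it is one-dimensional and lies in degree $|S_\theta(\bi)|$. Thus $T_k(\bj)$ is the $\bj$-word space of the $k$th homology of the associated graded complex. The spectral sequence of the filtration gives (i) and (iii). Part (ii) follows from (i) and Lemma \ref{intervals}.
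\end{proof}

\subsection{Composing skew hook complexes}

\begin{lem}\label{vanish}
If $\theta(\nu)>0$, then $K^\theta(\Ind_\nu X)$ is exact for every $R_{\nu,\alpha-\nu}$-module $X$.
\end{lem}
\begin{proof}
Consider the complex of bimodules $K^\theta(R)$, which is built from the bimodules $R\epsilon_A\otimes_{R_A}\epsilon_AR$. By Proposition \ref{tableaux}(ii), $1_\nu K^\theta(R)$ is exact. The map $x\otimes y\mapsto y^*\otimes x^*$ commutes with the differential and exchanges the two actions, so $K^\theta(R)1_\nu$ is exact too. As a right $R_{\nu,\alpha-\nu}$-module, $K_A^\theta(R)1_\nu$ is a direct sum of copies of $\epsilon_AR1_\nu$, which is projective. A bounded exact complex of projective modules is contractible. Hence
\[
K^\theta(\Ind_\nu X)\cong K^\theta(R)1_\nu\otimes_{R_{\nu,\alpha-\nu}}X
\]
is exact.
\end{proof}

\begin{lem}\label{compose}
Suppose that every prefix $\nu$ of $M$ with $\theta'(\nu)>0$ has $\theta(\nu)>0$. Then there is a spectral sequence of $R$-modules
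\[
E^2_{k,l}=H^\theta_k\big(H^{\theta'}_l(M)\big)\ \Longrightarrow\ H^\theta_{k+l}(M).
\]
\end{lem}
\begin{proof}
Consider the bounded double complex $K^\theta_k(K^{\theta'}_l(M))$. For $l>0$, the complex $K^\theta(K^{\theta'}_l(M))$ is exact by (\ref{induced}) and Lemma \ref{vanish}. So the total complex has the homology of $K^\theta(M)$. Now take homology in the other direction first, using exactness of the functors $K^\theta_k$.
\end{proof}

\section{Cuspidal systems}\label{cuspsec}
\noindent From now on $\beta$ is a real positive root of height $d$, and all modules over KLR algebras are finite dimensional.

\subsection{Convex preorders}
Following \cite[\S1.2]{TW}, we use {\it convex preorder} to mean a total preorder $\preceq$ on $\Phi_+$ with two properties: roots are equivalent exactly when they are proportional, and the cones spanned by an initial segment and by its complement meet only in $0$. In affine type {\tt A} this agrees with the notion in \cite{muth}; see \cite[\S3]{mcn}. An $R_\beta$-module is {\it cuspidal} if, for each of its prefixes $\nu\ne0,\beta$, the element $\nu$ is a sum of roots $\prec\beta$ and $\beta-\nu$ is a sum of roots $\succ\beta$. There is a unique self-dual simple cuspidal module $L_\beta$ \cite{TW}; see also \cite{cusp,mcn}.

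Call a linear form $\theta$ {\it generic} if $\theta(\beta)=0$ and $\theta(\nu)\ne0$ for all $\nu\in Q_+$ with $0<\hgt\nu<d$. Call it {\it adapted} to $\preceq$ if, in addition, a positive root $\gamma$ of height less than $d$ has $\theta(\gamma)>0$ exactly when $\gamma\succ\beta$. Adapted forms exist. Indeed, by \cite[\S1.2]{TW} the finitely many roots in question are strictly separated in the required way by a hyperplane through $\beta$. Since $\beta$ is indivisible in $Q$, a small perturbation makes the form generic. Conversely, every generic $\theta$ is adapted to some convex preorder: order the roots by $\theta(\gamma)/\hgt\gamma$ and refine, as in \cite[\S1.2]{TW}.

\subsection{Cuspidal modules}
By (\ref{primitive}) and (\ref{induced}), every $R_\beta$-module $M$ satisfies
\begin{align}\label{euler}
\sum_k(-1)^k\langle e_\beta,H^\theta_k(M)\rangle=\langle e_\beta,M\rangle.
\end{align}
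The next lemma is known from \cite{TW}, but it has a short proof here.

\begin{lem}\label{unique}
For generic $\theta$ there is a unique self-dual simple $\theta$-semicuspidal $R_\beta$-module $L(\theta)$. If $\theta$ is adapted to $\preceq$, then $L(\theta)=L_\beta$.
\end{lem}
\begin{proof}
Some $M$ has $\langle e_\beta,M\rangle\ne0$, so existence follows from (\ref{euler}) and Proposition \ref{tableaux}(ii). Take a PBW basis of $U_\beta$ in which root vectors with $\theta>0$ are written on the left. By genericity, every basis element except $e_\beta$ begins with such a root vector, and so pairs to zero with all $\theta$-semicuspidal modules. Uniqueness now follows from linear independence of the forms $\langle-,L\rangle$. If $\theta$ is adapted, then $L_\beta$ is $\theta$-semicuspidal by definition.
\end{proof}

Thus all composition factors of all $H^\theta_k(M)$ are shifts of $L(\theta)$. We say that $K^\theta(M)$ is {\it simple} if $\bigoplus_kH^\theta_k(M)\approx L(\theta)$.

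\begin{lem}\label{multone}
Let $\theta$ be generic. If $\langle e_\beta,M\rangle=\pm1$, and $H^\theta_k(M)\neq0$ for at most one $k$, then $K^\theta(M)$ is simple.
\end{lem}
\begin{proof}
By (\ref{euler}), the length of the homology times the integer $\langle e_\beta,L(\theta)\rangle$ is $\pm1$.
\end{proof}

\subsection{Change of preorder}

\begin{lem}\label{twoofthree}
Let $\theta,\theta'$ be generic, and suppose that every prefix $\nu$ of $M$ with $\theta'(\nu)>0$ has $\theta(\nu)>0$. Then $K^\theta(M)$ is simple if and only if both $K^{\theta'}(M)$ and $K^\theta(L(\theta'))$ are simple.
\end{lem}
\begin{proof}
The `if' part is immediate from Lemma \ref{compose}. Suppose that $K^\theta(M)$ is simple. By the same lemma, neither $K^\theta(L(\theta'))$ nor $K^{\theta'}(M)$ is exact. Let $k_0\le k_1$ be the least and greatest degrees in which the first has homology, and define $l_0\le l_1$ likewise for the second.

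Let $Y\ne0$ be a module whose composition factors are shifts of $L(\theta')$. The long exact sequences show that $H^\theta_k(Y)=0$ unless $k_0\le k\le k_1$. They also show that, on such modules, $H^\theta_{k_0}$ preserves surjections and $H^\theta_{k_1}$ preserves injections. Taking a simple quotient and a simple submodule of $Y$, we see that $H^\theta_{k_0}(Y)$ and $H^\theta_{k_1}(Y)$ are nonzero.

So $E^2$ is supported in the rectangle $[k_0,k_1]\times[l_0,l_1]$, and is nonzero at the corners $(k_0,l_0)$ and $(k_1,l_1)$. Every differential lowers $k$ and raises $l$, so these two terms survive. The abutment lies in a single degree, hence $k_0=k_1$ and $l_0=l_1$. Then $H^\theta_{k_0}$ is exact on the modules $Y$. The lengths of $H^{\theta'}_{l_0}(M)$ and $H^\theta_{k_0}(L(\theta'))$ therefore have product $1$.
\end{proof}

\begin{thm}\label{change}
In any symmetrizable type, $K^\theta(L(\varphi))$ is simple for all generic $\theta$ and $\varphi$. That is, if $\theta$ is adapted to $\preceq$ and $L'_\beta$ is the cuspidal module for any other convex preorder, then $K^\theta(L'_\beta)$ has exactly one nonzero homology module, which is $L_\beta$ up to shift.
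\end{thm}
\begin{proof}
Put $L=L(\varphi)$. The form $-\varphi$ is positive on every prefix of $L$ other than $0$ and $\beta$. So for each word $\bi$ of $L$ the skew hook $\zeta_{-\varphi}(\bi)$ is a column, and has one standard tableau. By Proposition \ref{tableaux}(i), the homology of $K^{-\varphi}(L)$ lies in degree $d-1$ and has dimension $\dim L$. Hence $\dim L(-\varphi)\le\dim L(\varphi)$. By symmetry these dimensions are equal, so $K^{-\varphi}(L)$ is simple. Now apply Lemma \ref{twoofthree} to $M=L$, with $(-\varphi,\theta)$ in place of $(\theta,\theta')$.
\end{proof}

\section{Row modules and skew hook Specht modules}\label{rowsec}
\noindent From now on $\fg$ is affine, with null root $\delta$ and with Dynkin diagram labeled as in \cite{kac}. We construct a simple module $M_\beta$ with $\langle e_\beta,M_\beta\rangle=\pm1$. The construction involves some choices, but no preorder.

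\subsection{Row modules in linear types}\label{linsec}
We call the following four types {\it linear}. To each we attach a periodic sequence $(p_c)_{c\in\ZZ}$ in $I$, with the indicated period:
\[
\begin{array}{lll}
{\tt A}^{(1)}_\ell&(\ell\ge1):&0,1,\ldots,\ell;\\[2pt]
{\tt C}^{(1)}_\ell&(\ell\ge2):&0,1,\ldots,\ell-1,\ell,\ell-1,\ldots,1;\\[2pt]
{\tt A}^{(2)}_{2\ell}&(\ell\ge1):&0,0,1,\ldots,\ell-1,\ell,\ell-1,\ldots,1;\\[2pt]
{\tt D}^{(2)}_{\ell+1}&(\ell\ge2):&0,0,1,\ldots,\ell-1,\ell,\ell,\ell-1,\ldots,1.
\end{array}
\]
For ${\tt A}^{(2)}_2$ the period is $0,0,1$. Call $c\in\ZZ$ a {\it midpoint} if $p_c=p_{c+1}$. Put $m_i=2$ if the letter $i$ occurs doubled in this way, and $m_i=1$ otherwise. Comparison with the Cartan matrices gives
\begin{align}\label{cartan}
a_{i,p_c}=m_i\,(2\delta_{i,p_c}-\delta_{i,p_{c-1}}-\delta_{i,p_{c+1}})\qquad(i\in I,\ c\in\ZZ).
\end{align}

Let $\bi=p_{a+1}\cdots p_b$, where $a<b$. For each $r$ with $i_r=i_{r+1}$, take the two-dimensional self-dual simple module of the nil-Hecke algebra generated by $y_r,y_{r+1},\psi_r$. Let $M(\bi)$ be the tensor product of these modules. Let $1_\bi$ act on it as the identity, and all remaining generators as zero.

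\begin{lem}
This defines a simple module, and $\ch_qM(\bi)=\prod_{r:\,i_r=i_{r+1}}(q_{i_r}+q_{i_r}^{-1})\cdot\bi$.
\end{lem}
\begin{proof}
If $i_r=i$, then $y_r^{m_i}$ acts as zero. Only two kinds of relation need checking. Suppose $i_r\ne i_{r+1}$. Distinct doubled letters are never adjacent, so one of $y_r,y_{r+1}$ acts as zero, say $y_{r+1}$. Then $Q_{i_ri_{r+1}}(y_r,y_{r+1})$ acts as a multiple of $y_r^{-a_{i_r,i_{r+1}}}$, which is zero by (\ref{cartan}). This is the quadratic relation. Next suppose $i_r=i_{r+2}=i$. Then $y_{r+1}$ acts as zero and $a_{i,i_{r+1}}=-2m_i$. So the right side of the braid relation acts as a homogeneous polynomial of degree $2m_i-1$ in $y_r,y_{r+2}$, which is again zero. The other assertions are clear.
\end{proof}

A {\it row word} for $\beta$ is a word $p_{a+1}\cdots p_b$ of content $\beta$ such that $a$ is not a midpoint.

\begin{lem}\label{rowword}
Row words for $\beta$ exist, and $\langle e_\beta,M(\bi)\rangle=\pm1$ for each of them.
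\end{lem}
\begin{proof}
Put $n_c=2$ if $c$ is a midpoint, and $n_c=1$ otherwise. On the vector space $V$ with basis $\{v_c\mid c\in\ZZ\}$ define
\[
e_iv_c=\delta_{i,p_c}n_{c-1}v_{c-1},\qquad f_iv_c=\delta_{i,p_{c+1}}n_{c+1}v_{c+1}.
\]
These operators are nilpotent, and $[e_i,f_j]v_c=\delta_{ij}m_i(\delta_{i,p_{c+1}}-\delta_{i,p_c})v_c$. By (\ref{cartan}) they make $V$ an integrable $\fg$-module, with weights satisfying $\textup{wt}\,v_{c-1}=\textup{wt}\,v_c+\alpha_{p_c}$. This is the affinized vector representation. Its weight spaces are one-dimensional, and the divided powers preserve $\bigoplus_c\ZZ v_c$. So, with $\beta=w\alpha_j$ as in \S\ref{lie}, the operator $\tilde w$ permutes the $v_c$ up to sign. It preserves the set of midpoints, as these are the $c$ for which $\textup{wt}\,v_c$ is fixed by $W$.

Choose a non-midpoint $c$ with $p_{c+1}=j$, and write $\tilde wv_c=\pm v_a$ and $\tilde wv_{c+1}=\pm v_b$. Then $\textup{wt}\,v_a-\textup{wt}\,v_b=\beta$, so $\bi=p_{a+1}\cdots p_b$ is a row word. Applying $\tilde w^{-1}$ shows that every row word arises in this way. From $e_jv_{c+1}=v_c$ we get $e_\beta v_b=\pm v_a$. Finally, $xv_b=\langle x,M(\bi)\rangle v_a$ for all $x\in U_\beta$, as one sees on monomials in the $e_i$ using $n_a=1$.
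\end{proof}

In linear types we define $M_\beta:=M(\bi)$, for any row word $\bi$ for $\beta$.

\subsection{Skew hook Specht modules}
Let $\bi$ be a row word, let $\theta(\beta)=0$, and put $S=S_\theta(\bi)$ and $\zeta=\zeta_\theta(\bi)$. For $A\subseteq S$ define the {\it permutation module}
\[
P^A:=K^\theta_A(M(\bi))^\circledast.
\]
Cut $\bi$ into subwords $\bi^0,\ldots,\bi^k$ at the positions in $A$. Up to shift, $P^A$ is obtained by restricting $M(\bi)$ to the corresponding parabolic subalgebra, reversing the factors, and inducing. If no cut separates two equal letters, this says
\[
P^A\approx M(\bi^k)\circ\cdots\circ M(\bi^0).
\]
If $t$ cuts separate equal letters, then $P^A$ is filtered by $2^t$ shifts of this product. For $A=S$ the factors are the rows of $\zeta$, read from the top.

\begin{definition}
The {\it skew hook Specht module} $S^\zeta$ is the cokernel of the map $\bigoplus_{r\in S}P^{S\setminus\{r\}}\to P^S$ with components $\partial_r^\circledast$.
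\end{definition}

There is thus one relation for each pair of adjacent rows. In type {\tt A} these are the Garnir relations, as we now check.

\begin{lem}\label{typeA}
In type ${\tt A}^{(1)}_\ell$, with the polynomials $Q_{ij}$ of \cite{muth}, the module $S^\zeta$ is up to shift the skew Specht module of \cite{muth}.
\end{lem}
\begin{proof}
Up to shift, $P^S$ is the row permutation module of \cite[\S4]{muth}. There is one Garnir node for each $r\in S$, and its belt consists of two whole rows. Both the submodule generated by its Garnir relation and the image of $\partial_r^\circledast$ are induced from the product of these two rows. So we may assume that $\zeta$ has two rows.

Now exactly one row-strict tableau is not standard, and its residue sequence is $\bi$. By the basis theorems in \cite[\S\S4--5]{muth}, the Garnir relation generates a one-dimensional submodule with word $\bi$, that is, a copy of $M(\bi)$. The image of $\partial_r^\circledast$ is also such a copy. Since $P^S$ is coinduced from $M(\bi^0)\boxtimes M(\bi^1)$, adjunction shows that it contains only one.
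\end{proof}

\subsection{Row modules in the remaining types}\label{gensec}
Now assume that $\fg$ is not of linear type. (We use only that it is not of type ${\tt A}^{(2)}_{2\ell}$.) Write $\nu\mapsto\bar\nu$ for the projection to the Euclidean space $(\RR\otimes Q)/\RR\delta$. The real roots project onto a reduced finite root system, with Weyl group $\bar W$. Choose a base $\Pi$ of this root system containing $\bar\beta$, and let $\varpi$ be the fundamental weight corresponding to $\bar\beta\in\Pi$. Let $\cP$ be the convex hull of $\bar W\varpi$. Call $\nu\in Q_+$ {\it admissible} if $\varpi-\bar\nu\in\cP$, and call a module admissible if all its prefixes are.

Define a linear form $\eta$ on $Q$ by letting $-\eta(\nu)$ be the sum of the coefficients in $\bar\nu$ of the elements of $\Pi\setminus\{\bar\beta\}$. As $\varpi$ is dominant, $\varpi-\cP$ lies in the cone spanned by $\Pi$. Hence
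\begin{align}\label{etaneg}
\eta(\nu)\le0\quad\text{for admissible }\nu.
\end{align}

Let $\gamma$ and $\gamma'$ be the positive roots of least height projecting to $\bar\beta$ and $-\bar\beta$, and put $\delta'=\gamma+\gamma'$. We use two standard consequences of the loop realization of $\fg$ \cite[Chapters 6--8]{kac}.
\begin{enumerate}
\item[(a)] The positive roots projecting to $\pm\bar\beta$ are $\gamma+m\delta'$ and $\gamma'+m\delta'$ for $m\ge0$. Their root spaces lie in the subalgebra $\mathfrak{s}$ generated by $e_\gamma$ and $e_{\gamma'}$.
\item[(b)] For $k>0$, the space $\fg_{k\delta}$ is spanned by the brackets $[\fg_\rho,\fg_{k\delta-\rho}]$ with $\rho,k\delta-\rho\in\Phi_+$ and $\bar\rho\in\Pi$.
\end{enumerate}
Write $\beta=\gamma+n\delta'$.

\begin{lem}\label{admissible}
There is at most one admissible self-dual simple $R_\beta$-module $M$. Every prefix $\nu\ne0,\beta$ of $M$ with $\eta(\nu)=0$ is one of the $2n$ elements
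\begin{align}\label{joints}
\gamma,\quad\delta',\quad\gamma+\delta',\quad2\delta',\quad\ldots,\quad\gamma+(n-1)\delta',\quad n\delta',
\end{align}
and some word of $M$ has all of them as prefixes.
\end{lem}
\begin{proof}
Let $N$ be the quotient of $U$ by the right ideal generated by the $U_\nu$ with $\nu$ not admissible, and let $v\in N$ be the image of $1$. If $M$ is admissible, then $\langle-,M\rangle$ factors through $N_\beta$, and $N_\nu\ne0$ for each prefix $\nu$ of $M$.

Suppose $\eta(\nu)=0$. Let $\mathfrak{m}$ be the sum of the $\fg_\rho$ with $\rho\in\Phi_+$ and $\eta(\rho)=0$, that is, with $\bar\rho\in\{0,\pm\bar\beta\}$. By (\ref{etaneg}), root vectors with $\eta>0$ kill $v$. Writing them on the left in a PBW basis, we get $N_\nu\subseteq vU(\mathfrak{m})$.

If $\bar\rho\in\Pi\setminus\{\bar\beta\}$, then $\varpi\pm\bar\rho$ are longer than $\varpi$, and so lie outside $\cP$. Hence the corresponding brackets in (b) kill $v$. By (a) and (b) it follows that $\mathfrak{m}=\mathfrak{a}+\mathfrak{s}$, where $\mathfrak{a}$ is the annihilator of $v$ in $\mathfrak{m}$. So $vU(\mathfrak{m})=vU(\mathfrak{a})U(\mathfrak{s})=vU(\mathfrak{s})$.

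For $k\in\ZZ$ we have $|\varpi-k\bar\beta|^2=|\varpi|^2+(k^2-k)|\bar\beta|^2$, so $\varpi-k\bar\beta\in\cP$ only for $k=0,1$. Therefore a monomial in $e_\gamma,e_{\gamma'}$ kills $v$ unless it alternates and begins with $e_\gamma$. This gives the list (\ref{joints}), and shows that $N_\beta$ is spanned by $v(e_\gamma e_{\gamma'})^ne_\gamma$. Uniqueness of $M$ follows from linear independence of the forms $\langle-,L\rangle$. Moreover $\langle(e_\gamma e_{\gamma'})^ne_\gamma,M\rangle\ne0$, and expanding in the $e_i$ produces the required word.
\end{proof}

Let $a$ be a level zero integral weight projecting to $\varpi$. Modulo $\delta$, it is $W$-conjugate to a level zero fundamental weight. Let $V$ be Kashiwara's extremal weight module for $U_q(\fg)$ of weight $a$, which is the affinization of a finite dimensional fundamental representation. We use the following facts from \cite{kas94} and \cite[\S5]{kas02}. The module $V$ is integrable, and its weights lie in the convex hull of $Wa$. It has a global basis, induced by the canonical basis of the modified quantum group, whose $\cA$-span $V_\cA$ is stable under the divided powers. For $c\in Wa$ the weight space $V_c$ is spanned by a single global basis element $v_c$, and $E_iv_c=v_{s_ic}$ whenever $s_ic=c+\alpha_i$.

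Put $b=s_\beta a=a-\beta$, and define
\[
\chi=\sum_{\bi\in\langle I\rangle_\beta}\chi_\bi\,\bi,\qquad\text{where}\quad E_{i_1}\cdots E_{i_d}v_b=\chi_\bi v_a.
\]

\begin{prop}\label{rowgeneral}
There is a unique admissible self-dual simple $R_\beta$-module $M_\beta$. Its character is $\chi$, up to a factor $\pm q^m$, and $\langle e_\beta,M_\beta\rangle=\pm1$.
\end{prop}
\begin{proof}
Regard $\chi$ as the linear form on $(U_\cA)_\beta$ defined by $xv_b=\chi(x)v_a$. It takes values in $\cA$. Lusztig's operators $T_w^{\pm1}$ preserve $V_\cA$, and so permute the $v_c$ up to units of $\cA$. Applying $T_w$ to $E_jv_{w^{-1}b}=v_{w^{-1}a}$ shows that $\chi(E_\beta)$ is a unit.

By the categorification theorem, $\chi$ is a nonzero $\cA$-linear combination of simple characters. If $\chi_\bi\ne0$, then each $a-\nu_r(\bi)$ is a weight of $V$, so each $\nu_r(\bi)$ is admissible. By Lemma \ref{convex}, every simple module in the combination is admissible. By Lemma \ref{admissible} there is only one such module $M_\beta$, so $\chi=z\ch_qM_\beta$ with $z\in\cA$. Evaluating at $E_\beta$, we see that both $z$ and $(\ch_qM_\beta)(E_\beta)$ are units. Now put $q=1$.
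\end{proof}

\begin{remark}\label{minuscule}
If $\varpi$ is minuscule, then $\ch_qM_\beta$ is the sum, with all coefficients $1$, of the words of content $\beta$ whose prefixes all satisfy $\varpi-\bar\nu\in\bar W\varpi$. Indeed, along such a word each $E_i$ takes one vector $v_c$ to the next. In types ${\tt D}^{(1)}_\ell$, ${\tt E}^{(1)}_6$ and ${\tt E}^{(1)}_7$, the base $\Pi$ can be chosen to make $\varpi$ minuscule for every $\beta$.
\end{remark}

\section{Cuspidal modules and skew hook complexes}\label{mainsec}

\subsection{Cuspidal modules in linear types}

\begin{thm}\label{mainlinear}
Let $\fg$ be of type ${\tt A}^{(1)}_\ell$, ${\tt C}^{(1)}_\ell$, ${\tt A}^{(2)}_{2\ell}$ or ${\tt D}^{(2)}_{\ell+1}$, and let $\preceq$ be any convex preorder. Let $\bi$ be a row word for the real positive root $\beta$, let $\theta$ be adapted to $\preceq$, and put $\zeta=\zeta_\theta(\bi)$ and $S=S_\theta(\bi)$. Then $L_\beta\approx S^\zeta$, and there is an exact sequence
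\[
0\to P^\varnothing\to\bigoplus_{r\in S}P^{\{r\}}\to\cdots\to\bigoplus_{r\in S}P^{S\setminus\{r\}}\to P^S\to S^\zeta\to0.
\]
For some $m\in\ZZ$ we have
\[
\ch_qL_\beta=q^m\prod_{r:\,i_r=i_{r+1}}(q_{i_r}+q_{i_r}^{-1})\cdot\ch_q\zeta.
\]
\end{thm}
\begin{proof}
The module $M(\bi)$ has only one word. By Proposition \ref{tableaux}(i), the homology of $K^\theta(M(\bi))$ lies in the top degree $|S|$. By Lemmas \ref{rowword}, \ref{multone} and \ref{unique}, it is $L_\beta$ up to shift. Dualizing the complex gives the exact sequence, and shows that $S^\zeta\approx L_\beta$. The character is given by Proposition \ref{tableaux}(iii).
\end{proof}

\begin{remark}
From the lists of roots in \cite[\S6.3]{kac}, every nonzero prefix of a row word is a root or twice a root. So $\zeta$ can be drawn without choosing $\theta$: for $0<r<d$, node $r+1$ lies above node $r$ exactly when $\nu_r(\bi)$ is a multiple of a root $\succ\beta$.
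\end{remark}

\subsection{Cuspidal modules in all affine types}

\begin{thm}\label{main}
Let $\fg$ be of any affine type, let $\preceq$ be any convex preorder, and let $\beta$ be a real positive root. If $\theta$ is adapted to $\preceq$, then $K^\theta(M_\beta)$ has exactly one nonzero homology module, which is $L_\beta$ up to shift. Consequently \textup{(\ref{formula})} holds.
\end{thm}
\begin{proof}
The linear types were settled in the proof of Theorem \ref{mainlinear}, so we use the notation of \S\ref{gensec} and put $M=M_\beta$. A {\it joint} of a word $\bi$ of $M$ is a position $0<r<d$ with $\eta(\nu_r(\bi))=0$. The joints cut $\{1,\ldots,d\}$ into {\it blocks}. By Lemma \ref{admissible} a word of $M$ has at most $2n$ joints, and some word has exactly $2n$. Call such a word {\it full}.

Let $\theta'=\eta+\varepsilon\theta$, with $\varepsilon>0$ small. This form is generic. By (\ref{etaneg}), for each word $\bi$ of $M$,
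\begin{align}\label{Sprime}
S_{\theta'}(\bi)=\{r\mid r\text{ is a joint of }\bi\text{ and }\theta(\nu_r(\bi))>0\}.
\end{align}
Thus the hypothesis of Lemma \ref{twoofthree} holds. By Theorem \ref{change}, $K^\theta(L(\theta'))$ is simple, so it suffices to show that $K^{\theta'}(M)$ is simple. By Proposition \ref{rowgeneral} and Lemma \ref{multone}, we need only show that its homology lies in one degree.

By (\ref{joints}) and (\ref{Sprime}), all full words have the same set $S=S_{\theta'}(\bi)$. Fix a full word $\bi$. Rearrange its $2n+1$ blocks, keeping the order inside each, by a permutation whose descents occur exactly at the joints in $S$. This gives a tableau $u\in\St_{\theta'}(\bi)$. Put $\bj=u\bi$. As $\eta$ vanishes on the content of each block, there are $2n$ values $0<t<d$ for which $\eta(\nu_t(\bj))=0$.

Suppose that $\bi'$ is any word of $M$ and that $u'\in\St_{\theta'}(\bi')$ satisfies $u'\bi'=\bj$. We claim that $\bi'$ is full. For each of the $2n$ values of $t$, Lemma \ref{intervals} applied to $J_t=\{r\mid u'(r)\le t\}$ gives
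\[
0=\sum_k\big(\eta(\nu_{p'_k}(\bi'))-\eta(\nu_{p_k}(\bi'))\big).
\]
Here $\eta(\nu_{p_k}(\bi'))=0$ by (\ref{Sprime}), and $\eta(\nu_{p'_k}(\bi'))\le0$ by (\ref{etaneg}). So all these numbers are zero, and $J_t$ is a union of blocks of $\bi'$. The $J_t$ form a strictly increasing chain of $2n$ nonempty proper subsets. Hence $\bi'$ has at least $2n+1$ blocks, which proves the claim.

By Proposition \ref{tableaux}(i), it follows that $1_\bj H^{\theta'}_k(M)\ne0$ exactly when $k=|S|$. All composition factors of the homology are shifts of $L(\theta')$. So $\bj$ is a word of $L(\theta')$, and therefore $H^{\theta'}_k(M)=0$ for $k\ne|S|$, as required. Formula (\ref{formula}) now follows from Proposition \ref{tableaux}(iii).
\end{proof}

The factor $\pm q^m$ in (\ref{formula}) can be read off from the sum, because $\ch_qL_\beta$ has nonnegative coefficients and is invariant under $q\mapsto q^{-1}$.

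\subsection{Two examples}

\begin{example}
Take type ${\tt A}^{(2)}_2$, with $(\alpha_0,\alpha_0)=2$ and $(\alpha_1,\alpha_1)=8$, and let $\alpha_1\succ\alpha_0$. The root $\beta=3\alpha_0+2\alpha_1$ has row word $10010$, and we may take $\theta(\alpha_0)=-2$, $\theta(\alpha_1)=3$. Then $S=\{1,2,4\}$, and $\zeta$ is the skew hook with residues
\[
\begin{array}{cc}
&0\\0&1\\0&\\1&
\end{array}
\]
It has nine standard tableaux. Writing $[k]=(q^k-q^{-k})/(q-q^{-1})$, Theorem \ref{mainlinear} gives
\[
\ch_qL_\beta=q^{-8}[2]\ch_q\zeta=[2][3]\big((q^4+q^{-4})\,00011+00101\big).
\]
\end{example}

\begin{example}\label{D4}
Take type ${\tt D}^{(1)}_4$, with central vertex $2$, and let $\beta=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$. By Remark \ref{minuscule} we may arrange that $\ch_qM_\beta=23421+24321$. Let $\theta$ be generic, with values close to $1,1,1,-4$ on $\alpha_1,\ldots,\alpha_4$. Then $S_\theta(23421)=\{1,2\}$ and $S_\theta(24321)=\{1\}$. The two skew hooks have six and four standard tableaux. The latter four all cancel in (\ref{formula}), leaving
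\[
\ch_qL(\theta)=42132+42312.
\]
No skew hook, however its nodes are labeled, has exactly these two words as the residue sequences of its standard tableaux. Indeed, both words begin with $4$, and this letter occurs once. So only one node could carry the entry $1$, and the shape would be a hook partition. Since there are two words, its arm and leg would both be nonempty. Each would begin with a node of residue $2$, and some word would then begin with $422$.

This module is cuspidal, for a suitable preorder, in every type whose Dynkin diagram contains ${\tt D}_4$. So the description by a single skew hook fails in types ${\tt E}^{(1)}_6$, ${\tt E}^{(1)}_7$ and ${\tt E}^{(1)}_8$. For $\ell\ge4$ it also fails in ${\tt B}^{(1)}_\ell$, ${\tt D}^{(1)}_\ell$ and ${\tt A}^{(2)}_{2\ell-1}$, which are the three infinite families not covered by Theorem \ref{mainlinear}.
\end{example}

\end{document}
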